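\documentclass[12pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\UIHPQ}{\textup{\textsf{UIHPQ}}}
\newcommand{\BHP}{\textup{\textsf{BHP}}}
\newcommand{\SCRT}{\textup{\textsf{SCRT}}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
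\newcommand{\vd}{v^{\bullet}}
\newcommand{\dd}{\mathsf d}

\begin{document}

\title{Brownian half-planes with real skewness\\ and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baur and Richier proved that near-critical half-planar quadrangulations converge to the Brownian half-planes $\BHP_\theta$ with skewness $\theta\geq0$. We extend this theorem to all bipartite Boltzmann maps of the half-plane, with arbitrary and varying face weights, and to all real values of $\theta$. The spaces of negative skewness are new random surfaces, which arise from near-critical hyperbolic maps. Our main result gives, for each $\theta\in(-\infty,\infty]$, an explicit condition on the weights which is necessary and sufficient for convergence. The convergence includes the volume measure and the boundary curve.
\end{abstract}

\noindent{\bf Key words:} Brownian half-plane, Boltzmann map, hyperbolic random map, near-critical scaling limit, peeling process.\newline
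{\bf Subject Classification:} 05C80; 60D05; 60F17; 60J80.

\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper determines which bipartite Boltzmann maps of the half-plane have a Brownian half-plane as their scaling limit, and shows that the skewness of the limit can be any real number.

Our starting point is the family $(\UIHPQ_p)_{0\le p\le1/2}$ of half-planar quadrangulations of Baur and Richier~\cite{BaRi}. Their main result, \cite[Theorem 2]{BaRi}, states that for $\theta\in[0,\infty)$ and $a_n\to\infty$,
\begin{equation}\label{eq:BR}
a_n^{-1}\cdot\UIHPQ_{p_n}\xrightarrow{(d)}\BHP_\theta\qquad\text{if}\qquad \tfrac32a_n^2(1-2p_n)\to\theta,
\end{equation}
in the local Gromov-Hausdorff sense. Here $\BHP_\theta$ is the Brownian half-plane with skewness $\theta$ of Baur, Miermont and Ray~\cite{BaMiRa}. By \cite[Theorem 3]{BaRi}, the same holds for $\theta=\infty$ if $\BHP_\infty$ is read as the self-similar continuum random tree $\SCRT$. For $p=1/2$, Gwynne and Miller~\cite{GwMi} obtained the convergence together with the volume measure and the boundary curve.

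We work with the larger family of maps $M(q,\omega)$, where $q$ is any admissible sequence of face weights and $\omega\geq1$ is a boundary weight. The maps with $\omega=1$ are the local limits of finite Boltzmann maps with a long boundary, and include the $\UIHPQ_p$. The maps with $\omega>1$ are called hyperbolic. They are the bipartite counterparts of the supercritical triangulations of Angel and Ray~\cite{AnRa}, which Lions~\cite{Li} has identified as local limits in high genus; see also~\cite{BzLo,Cu}.

Theorem~\ref{thm:main} goes beyond~\eqref{eq:BR} in three respects. It allows arbitrary weights, which may depend on $n$ and need satisfy no moment assumption. It covers the hyperbolic half of the critical window, where new spaces $\bH_\theta$ with $\theta<0$ appear. Finally, its hypothesis is necessary as well as sufficient. In particular, the family $\UIHPQ_p$ continues to $p\in[0,3/4)$, and~\eqref{eq:BR} then holds for every $\theta\in(-\infty,\infty]$.

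Two earlier works are particularly close to ours. Marzouk~\cite{Ma} proved that finite bipartite maps with prescribed face degrees converge to a Brownian disk exactly when no inner face is macroscopic. His convergence theorem is our main input, and for $\theta\geq0$ the sufficiency of our condition follows from it by a short comparison argument. Budzinski~\cite{Bz} constructed the hyperbolic Brownian plane as a near-critical limit of hyperbolic triangulations of the full plane. We take from him the idea of passing to the limit in the density of hulls. In~\cite{Bz}, this step uses a scaling limit for the perimeter and volume of hulls, which is not available for general varying weights. We recover the boundary length of hulls instead by inverting a Laplace transform in the perimeter of a finite disk. The limiting density is then the same for all models, so that a loss of mass can be ruled out by a computation on quadrangulations alone.

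We only consider bipartite maps with a general boundary. The triangulations of~\cite{AnRa}, and thus the conjecture of Ray~\cite{Ra} on their subcritical scaling limit, are not covered.

\bigskip
\noindent{\bf Structure of the paper}\newline
After fixing notation, we state our results in Section~\ref{sec:results}. Section~\ref{sec:construction} constructs the maps $M(q,\omega)$ and collects discrete estimates. The limit theorem is proved in Section~\ref{sec:limits}. Section~\ref{sec:structure} treats the geometry of the limits and uses it to prove the converse.

\subsection{Notation and definitions}
The letter $C$ denotes a universal constant which may change from line to line. We put $h(j)=4^{-j}\binom{2j}{j}$ for $j\geq0$, and $h(j)=0$ for $j<0$. Thus $\sum_jh(j)u^j=(1-u)^{-1/2}$, $h(j)\le j^{-1/2}$ and $h(j)\sim(\pi j)^{-1/2}$.

\subsubsection{Boltzmann maps with a boundary}
All maps are planar and bipartite. They are rooted on the boundary of an outer face, which need not be simple. We write $\beta(i)$ for the vertex reached after $i$ steps along the boundary, $\rho=\beta(0)$ for the root vertex, and $d$ for the graph distance.

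Given non-negative weights $q=(q_k)_{k\geq1}$, the weight $w_q$ of a map is the product of $q_{\deg(f)/2}$ over its inner faces $f$. We assume that $q$ is \emph{admissible}, meaning that $Z=1+\sum_k\binom{2k-1}{k}q_kZ^k$ has a positive solution. We let $Z$ be the smallest one and put $\gamma=4Z$. Then
\[
\mu(0)=1/Z,\qquad\mu(k)=\binom{2k-1}{k}q_kZ^{k-1}\quad(k\geq1)
\]
is a probability measure with mean $m\le1$. Let $W^{(\ell)}$ be the total weight of maps of perimeter $2\ell$, with $W^{(0)}=1$. Let $W_\bullet^{(\ell)}$ be the total weight of such maps with a marked vertex $\vd$, and $\P^\bullet_\ell$ the corresponding probability measure. We use the following standard facts.

\begin{enumerate}
\item[(F1)] (\cite{BoDFGu,JaSt}; see also \cite[Section 2]{Ma}.) We have $W_\bullet^{(\ell)}=h(\ell)\gamma^\ell$. Under $\P_\ell^\bullet$, the labels $d(\vd,\beta(i))-d(\vd,\rho)$, $0\le i\le2\ell$, form a uniform bridge with steps $\pm1$. Up to a uniform re-rooting on the boundary, the map is coded by a uniformly labeled forest of $\ell$ independent Galton-Watson trees with offspring law $\mu$. Tree roots correspond to down-steps of the bridge, vertices with $k\geq1$ children to inner faces of degree $2k$, and leaves to vertices other than $\vd$.
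\item[(F2)] (\cite{Bu,Cu}.) The measure on $\Z$ given by
\[
\nu(k-1)=q_k\gamma^{k-1}\quad(k\geq1),\qquad\nu(-k-1)=2W^{(k)}\gamma^{-k-1}\quad(k\geq0)
\]
is a probability measure, and $\sum_k\nu(k)h(\ell+k)=h(\ell)$ for all $\ell\geq1$.
\end{enumerate}
Note that $\mu(k)=2h(k)\nu(k-1)$ for $k\geq1$.

\subsubsection{Half-planar maps}
A half-planar map is a locally finite, one-ended map with an infinite boundary $(\beta(i))_{i\in\Z}$ and finite inner faces. We explore it by the edge peeling of Budd~\cite{Bu}. Start from the line $\Z$, with the outer face below it and a \emph{hole} above it. A \emph{peeling step} selects an edge $e$ of the hole and does one of the following.
\begin{itemize}
\item It attaches a new face of degree $2k$ along $e$.
\item It glues $e$ to another edge of the hole, on its left or on its right, with $2k\geq0$ edges in between. The finite hole so created is filled with a map of perimeter $2k$.
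\end{itemize}
A \emph{patch} $\fe$ is the result of finitely many steps. An edge of the original line is \emph{covered} if it is no longer on the hole. An edge of the hole is \emph{exposed} if it is not an edge of the original line. Let $U(\fe)$ and $Y(\fe)$ be the numbers of covered and exposed edges, and
\[
\Delta(\fe)=\tfrac12\big(Y(\fe)-U(\fe)\big).
\]
The two kinds of steps change $\Delta$ by $k-1$ and by $-k-1$, respectively; we call this the \emph{increment} of the step. We write $\fe\subset M$ if $M$ is obtained by gluing a half-planar map, the \emph{unexplored map}, into the hole of $\fe$.

\begin{defn}
Let $\omega\geq1$ be such that $\nu_\omega(k)=\omega^k\nu(k)$ is a probability measure on $\Z$. Then $M(q,\omega)$ is the random half-planar map such that, for every patch $\fe$,
\begin{equation}\label{eq:markov}
\P\big(\fe\subset M(q,\omega)\big)=w_q(\fe)\,(\gamma\omega)^{\Delta(\fe)}.
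\end{equation}
\end{defn}
We denote its law by $\P^\omega$. The value $\omega=1$ is always allowed, and by convexity there is at most one other. These maps are not new (see~\cite{Cu}), but we include their short construction in Section~\ref{sec:layers}.

\subsubsection{The local Gromov-Hausdorff-Prokhorov-uniform topology}
We consider complete, locally compact length spaces $\bX$ carrying a locally finite measure and a curve $\beta:\R\to\bX$, and put $\rho=\beta(0)$. The truncation $\mathfrak B_s\bX$ is the closed ball of radius $s$ around $\rho$, with the restricted metric and measure. Its curve is $\beta$, stopped in each direction at time $\pm s$ or on reaching distance $s$, whichever comes first. With $d_{\rm GHPU}$ the distance of~\cite{GwMi} between compact spaces, set
\[
\dd_R(\bX,\bX')=\int_0^{R/3}e^{-s}\big(1\wedge d_{\rm GHPU}(\mathfrak B_s\bX,\mathfrak B_s\bX')\big)\,ds,\qquad\dd=\dd_\infty.
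\]
By \cite[Section 1.3]{GwMi}, $\dd$ is a complete and separable metric on isometry classes. Convergence for $\dd$ means that, after embedding in a common space, balls, measures and curves converge locally. All limits of spaces below are taken in this sense.

We let $\cF_R$ be the set of bounded functions which are Lipschitz for $\dd_R$. A bounded function $F$ which is $1$-Lipschitz for $\dd$ differs by at most $e^{-R/3}$ from $\inf_{\bX'}(F(\bX')+\dd_R(\cdot,\bX'))\in\cF_R$. Hence these classes determine laws as $R\to\infty$.

\section{Statements of the main results}\label{sec:results}
\subsection{Scaling limits}
Let $M_n=M(q^{(n)},\omega_n)$ be any sequence of maps as above, with offspring laws $\mu_n$. Let $a_n\to\infty$, and put $L_n=\frac32a_n^2$. We introduce a truncated variance and a truncated drift,
\[
\sigma_n^2=\sum_{k\le L_n}k(k-1)\mu_n(k),\qquad\delta_n=1-\sum_{k\le L_n}k\mu_n(k),
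\]
and the two parameters
\[
\vartheta_n=L_n\delta_n/\sigma_n^2\in[0,\infty],\qquad t_n=L_n\log\omega_n.
\]
The quantity $\psi_n=\sigma_n^2+L_n\delta_n$ is positive. The relevant Lindeberg condition is
\begin{equation}\label{eq:L}
L_n^2\,\mu_n\big((\eps L_n,\infty)\big)=o(\psi_n)\qquad\text{for every }\eps>0.\tag{L}
\end{equation}
Let $\bM_n$ be the map $M_n$ with its edges replaced by segments of length $a_n^{-1}$, with the curve $s\mapsto\beta(2L_ns)$, and with mass $1/v_n$ at each vertex. In statements about a limit of skewness $\theta$, we take $v_n=\mu_n(0)L_n^2/\sigma_n^2$ if $\theta<\infty$, and $v_n=\mu_n(0)L_n/\delta_n$ if $\theta=\infty$.

\begin{thm}\label{thm:main}
There are random spaces $\bH_\theta$, $\theta\in(-\infty,\infty]$, with pairwise distinct laws, such that for every sequence $(M_n,a_n)$ and every $\theta$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bM_n$ converges in distribution to $\bH_\theta$.
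\item[(b)] The same convergence holds when the measures are forgotten.
\item[(c)] Condition~\eqref{eq:L} holds, and
\[
(\vartheta_n,t_n)\longrightarrow\begin{cases}(\theta,0)&\text{if }0\le\theta\le\infty,\\(2|\theta|,3|\theta|)&\text{if }\theta<0.\end{cases}
\]
\end{enumerate}
As a pointed metric space, $\bH_\theta$ is the $\BHP_\theta$ for $0\le\theta<\infty$, and $\bH_\infty$ is the $\SCRT$.
\end{thm}

Our parametrization for $\theta<0$ is dictated by quadrangulations. For $p\le1/2$, let $q^p$ be the sequence whose only non-zero weight is $q_2=p(1-p)/3$. Then $M(q^p,1)$ is the $\UIHPQ_p$, since both are the local limit of $\P_\ell^\bullet$, by Lemma~\ref{lem:compare} below and \cite[Proposition 5]{BaRi}. We continue the family by setting
\begin{equation}\label{eq:extension}
\UIHPQ_p=M\big(q^{p^*},\,p/p^*\big),\qquad p^*=\tfrac32-2p,\qquad\tfrac12<p<\tfrac34.
\end{equation}
We check in Section~\ref{sec:quad} that this is well defined. For all $p\in[0,3/4)$, a peeling step in the $\UIHPQ_p$ reveals a quadrangle with probability $4p/3$.

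\begin{corollary}\label{cor:quad}
Let $\theta\in(-\infty,\infty]$ and $M_n=\UIHPQ_{p_n}$ with $p_n\in[0,3/4)$. Then $\bM_n$ converges in distribution to $\bH_\theta$ if and only if $\frac32a_n^2(1-2p_n)\to\theta$.
\end{corollary}

\begin{remark}
Suppose that the face degrees allowed by $q^{(n)}$ are $o(a_n^2)$. Then~\eqref{eq:L} is automatic. If moreover $\omega_n>1$ and $(\vartheta_n)$ is bounded, identity~\eqref{eq:omega} below gives $t_n\sim\frac32\vartheta_n$, so that (c) is a condition on $\vartheta_n$ alone. For $2k_n$-angulations with $k_n=o(a_n^2)$, for instance, the critical window is $1-m_n\asymp k_n/a_n^2$, where $m_n$ is the mean of $\mu_n$.
\end{remark}

\begin{remark}
Let $q$ be fixed and $\omega=1$. If $m<1$, the limit is $\bH_\infty$. If $m=1$ and $\mu$ is attracted to the Gaussian law, with finite or infinite variance, the limit is $\bH_0$. If $m=1$ and $\mu$ is attracted to a stable law with index in $(1,2)$, then~\eqref{eq:L} fails.
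\end{remark}

\subsection{Negative skewness}
The new spaces are obtained from the old ones by an exponential tilt. They differ at large scales, where distances along the boundary grow linearly. This is the continuum analog of a property of hyperbolic triangulations found by Ray~\cite{Ra}. Put
\[
\Gamma_R=\sup\{s\geq0:d(\rho,\beta(s))<R\}.
\]

\begin{thm}\label{thm:negative}
Let $\theta<0$.
\begin{enumerate}
\item[(i)] For every $R>0$ outside a countable set, there is a real random variable $\Delta_R$, defined jointly with $\bH_{2|\theta|}$, such that
\[
\E[F(\bH_\theta)]=\E\big[F(\bH_{2|\theta|})\,e^{3|\theta|\Delta_R}\big],\qquad F\in\cF_R.
\]
\item[(ii)] Almost surely, $\bH_\theta$ is a topological surface whose boundary is $\beta(\R)$.
\item[(iii)] In $\bH_\theta$ we have $\E[\Gamma_R]\le CR/\sqrt{|\theta|}$ for all $R>0$. For non-negative skewness, in contrast, $\liminf_{R\to\infty}R^{-2}\E[\Gamma_R]>0$.
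\end{enumerate}
\end{thm}

The variable $\Delta_R$ is the scaling limit of $\Delta$ for the hull of radius $R$. It is characterized in terms of Brownian disks by~\eqref{eq:transform} below. For $\BHP_0$, boundary lengths of hulls have been studied directly in the continuum in~\cite{LGRi,MoRi}; we do not use these constructions.

\section{Construction of the half-planar maps}\label{sec:construction}
\subsection{Peeling by layers}\label{sec:layers}
We use a variant of the peeling by layers of Angel~\cite{An}. Given a patch, let $H$ be the distance from $\rho$ to the hole, and let $X$ be the number of vertices of the hole at distance $H$ from $\rho$. Choose one such vertex $u$ and peel the edge of the hole to the right of $u$. Repeat until $H>r$, where $r\geq0$ is a given integer.

Every new path from $\rho$ goes through a vertex of the old hole. Therefore $H$ never decreases, and $X$ never increases while $H$ is constant. A gluing to the left removes $u$ from the hole. It thus decreases $X$, or increases $H$, because by parity the two vertices which are merged on the hole are not at distance $H$.

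Run this exploration in a half-planar map $M$, starting from the line. Every peeled edge has an endpoint within distance $r$ of $\rho$, and at the end no vertex of the hole is that close. So the final unexplored map is the infinite component of $M$ deprived of the vertices at distance at most $r$. In particular, the final patch does not depend on our choices. We call it $\Hull_r(M)$. The same patch is reached from any fixed $\fe\subset M$ if $r$ is large enough, depending on $\fe$ only.

By induction, the exploration started from the line has the following property.
\begin{enumerate}
\item[(P)] At all times, the covered edges form an interval and the exposed edges form an arc. The $X$ closest vertices of the hole lie on this arc, ends included. Each of the two extreme covered edges has an endpoint within distance $r$ of $\rho$, since it was peeled or glued to a peeled edge.
\end{enumerate}

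\begin{lemma}\label{lem:exist}
There is a unique law satisfying~\eqref{eq:markov}. Given $\fe\subset M(q,\omega)$, the unexplored map, rooted at any given edge of the hole, has again law $\P^\omega$. The increments of a peeling exploration are i.i.d.\ with law $\nu_\omega$, and each gluing goes left or right with equal probability.
\end{lemma}

\begin{proof}
Let $\pi(\fe)$ be the right side of~\eqref{eq:markov}. Starting from $\fe$, peel by layers with i.i.d.\ steps as in the statement, and fill the finite holes with independent Boltzmann maps. Each step is a gluing to the left with probability at least $\nu_\omega(-1)/2>0$, so the procedure stops almost surely. For large $r$, it ends at a given hull $\fh\supset\fe$ of radius $r$ with probability $\pi(\fh)/\pi(\fe)$. Hence $\sum_{\fh\supset\fe}\pi(\fh)=\pi(\fe)$.

When $\fe$ is the line or a hull of smaller radius, this identity shows that $\pi$ defines consistent laws on hulls. They define a half-planar map, and the identity for general $\fe$ is~\eqref{eq:markov}. Uniqueness holds because~\eqref{eq:markov} fixes the laws of the hulls. The other claims follow from the multiplicative form of $\pi$.
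\end{proof}

In particular, for fixed $q$,
\begin{equation}\label{eq:density}
\P^\omega(\Hull_r=\fh)=\omega^{\Delta(\fh)}\,\P^1(\Hull_r=\fh).
\end{equation}

\subsection{Two identities}
The formulas of this section are essentially known; \eqref{eq:WH} is the Wiener-Hopf factorization of $\nu$, see~\cite{Bu,Cu}. We derive them in the form that we need.

\begin{lemma}
For $\ell\geq0$,
\begin{equation}\label{eq:W}
\nu(-\ell-1)=\frac{h(\ell)}{2(\ell+1)}\Big(1-m+\sum_{k\geq1}\frac{k(k-1)}{\ell+k}\mu(k)\Big).
\end{equation}
In particular, this is decreasing in $\ell$. For $y>1$,
\begin{equation}\label{eq:WH}
1-\sum_{k\in\Z}\nu(k)y^k=\sqrt{1-1/y}\,\big(1-G(y)\big),\qquad G(y)=\sum_{k\geq1}\nu(k-1)\sum_{i=0}^{k-1}h(i)y^{k-1-i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(s)$ be the generating function of the number of leaves in a $\mu$-Galton-Watson tree. It increases from $0$ to $1$ on $[0,1]$ and satisfies $u=s/Z+\sum_{k\geq1}\mu(k)u^k$. The ratio $W^{(\ell)}/W_\bullet^{(\ell)}$ is the mean of the inverse number of vertices under $\P_\ell^\bullet$. By (F1), it equals
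\[
\int_0^1u(s)^\ell\,ds=Z\int_0^1u^\ell\Big(1-\sum_{k\geq1}k\mu(k)u^{k-1}\Big)du=Z\Big(\frac1{\ell+1}-\sum_{k\geq1}\frac{k\mu(k)}{\ell+k}\Big),
\]
which gives~\eqref{eq:W}. Next, multiply $\sum_k\nu(k)y^k$ by $\sum_jh(j)y^{-j}=(1-1/y)^{-1/2}$. The non-negative powers of $y$ sum to $G(y)$. By (F2), the negative powers sum to $(1-1/y)^{-1/2}-1$. This is~\eqref{eq:WH}.
\end{proof}

One has $\sum_{i<k}h(i)=2kh(k)$ and $\sum_{i<k}(k-1-i)h(i)=\frac23(k-1)\cdot2kh(k)$. So the $k$th term of $G(y)$ equals $k\mu(k)\E[y^{J_k}]$, for a random variable $J_k\in\{0,\dots,k-1\}$ with mean $\frac23(k-1)$. A value $\omega>1$ is allowed exactly when $G(\omega)=1$. In the notation of Section~\ref{sec:results}, $\omega_n>1$ thus implies
\begin{equation}\label{eq:omega}
\delta_n=\sum_{k\le L_n}k\mu_n(k)\,\E\big[\omega_n^{J_k}-1\big]+\sum_{k>L_n}k\mu_n(k)\,\E\big[\omega_n^{J_k}\big].
\end{equation}

\subsection{Hyperbolic quadrangulations}\label{sec:quad}
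For the weights $q^p$, we find $Z=1/(1-p)$, $\mu=(1-p)\delta_0+p\delta_2$, $\nu(1)=4p/3$ and $G(y)=\frac{2p}3(1+2y)$. For the weights $q^{p^*}$, the root of $G=1$ is therefore $\omega=p/p^*$, which justifies~\eqref{eq:extension}. The parameters of the $\UIHPQ_p$ at scale $L=\frac32a^2$ are
\[
(\vartheta,t)=\Big(L\,\frac{1-2p}{2p},\,0\Big)\ \text{ if }p\le\tfrac12,\qquad(\vartheta,t)=\Big(L\,\frac{2p-1}{p^*},\,L\log\frac p{p^*}\Big)\ \text{ if }p>\tfrac12.
\]
So condition (c) holds for $\UIHPQ_{p_n}$ if and only if $L_n(1-2p_n)\to\theta$, and Corollary~\ref{cor:quad} follows from Theorem~\ref{thm:main}.

The next lemma is the only growth estimate for hyperbolic maps that we need.

\begin{lemma}\label{lem:growth}
Let $1/2<p\le3/5$ and $\kappa=\log(p/p^*)$. In the $\UIHPQ_p$, for all $r\geq0$,
\[
\E[U(\Hull_r)]\le C(r+1)\kappa^{-1/2},\qquad\E[Y(\Hull_r)]\le C\kappa^{-1}e^{20(r+1)\sqrt\kappa}.
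\]
\end{lemma}

\begin{proof}
Here $\omega=e^\kappa\le2$ and $\alpha:=\nu_\omega(1)=4p/3\le4/5$. By~\eqref{eq:WH},
\[
\sum_k\nu_\omega(k)y^k=1+\alpha(y-1)\sqrt{1-1/(\omega y)}.
\]
Hence $\nu_\omega$ has mean $\alpha\sqrt{1-1/\omega}\le\sqrt\kappa$. Expanding the square root gives
\begin{equation}\label{eq:tail}
\nu_\omega\big((-\infty,-k]\big)=\alpha\,\frac{h(k)}{2k-1}\,\omega^{-k}\le k^{-3/2}e^{-\kappa k},\qquad k\geq1.
\end{equation}
We peel by layers, always taking for $u$ a median of the $X$ closest vertices, in their order along the hole. Consider the steps made while $H=r$. Each is a gluing to the left with probability $(1-\alpha)/2\geq1/10$. So, on average, at most $10$ of them are made at any given value of $X$.

No two of the $X$ vertices are adjacent. By (P), there are thus at least $X-2$ exposed edges on each side of $u$. A gluing with increment $-k$ removes $2k$ consecutive edges from the hole, among them the peeled edge. It therefore covers at most $(2k-X+2)_+$ edges. A new face covers at most one edge, and none if $X\geq3$. By~\eqref{eq:tail}, a step covers on average at most $CX^{-1/2}e^{-\kappa X/2}$ edges. The expected number of edges covered while $H=r$ is then at most
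\[
C\sum_{X\geq1}X^{-1/2}e^{-\kappa X/2}\le C\kappa^{-1/2},
\]
which gives the first bound.

Let $y_r=\E[Y(\Hull_r)]$ and $y_{-1}=0$. Since $X\le Y+1$, the expected number of steps with $H=r$ is at most $10(y_{r-1}+1)$. Wald's identity and $Y=2\Delta+U$ yield
\[
y_r\le y_{r-1}+20\sqrt\kappa\,(y_{r-1}+1)+C\kappa^{-1/2}.
\]
The second bound follows by iteration.
\end{proof}

\section{Proofs of the limit results}\label{sec:limits}
In this section we construct the spaces $\bH_\theta$ and prove that (c) implies (a).

\subsection{Comparison with finite maps}
Let $r\geq0$ and $1\le K<\ell$ be integers. For a half-planar map, let $\cE(r,K)$ be the event that $d(\rho,\beta(i))>r$ for all $|i|\geq K$. It is determined by $\Hull_r$. On this event, (P) shows that the covered edges of $\Hull_r$ lie in $[-K,K]$, so that $\Delta(\Hull_r)\geq-K$.

For a pointed map of perimeter $2\ell$, call $\{\beta(i):K\le i\le2\ell-K\}$ the \emph{far arc}. Let $\cG(r,K)$ be the event that $\vd$ and the far arc lie in one connected component of $\{d(\rho,\cdot)>r\}$. On this event we can peel by layers, treating the hole which contains the far arc as the infinite one. This defines $\Hull_r$, which we identify with a patch satisfying $\cE(r,K)$.

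Conversely, such a patch $\fh$ can be closed up to have an outer face of degree $2\ell$. Its hole can then be filled with any pointed map of perimeter $2(\ell+\Delta(\fh))$, and the result belongs to $\cG(r,K)$. This is a bijection, so (F1) and~\eqref{eq:markov} give
\begin{equation}\label{eq:exact}
\P_\ell^\bullet\big(\cG(r,K),\,\Hull_r=\fh\big)=\frac{h(\ell+\Delta(\fh))}{h(\ell)}\;\P^1\big(\cE(r,K),\,\Hull_r=\fh\big).
\end{equation}
The next bounds do not depend on $q$.

\begin{lemma}\label{lem:compare}
Let $\ell\geq2K$ and $\eps=C(r+1)K^{-1/2}+2K/\ell$. One can couple $\P^1$ and $\P_\ell^\bullet$ so that, with probability at least $1-\eps$, the events $\cE(r,K)$ and $\cG(r,K)$ hold and the hulls of radius $r$ agree. Moreover, $\P^1(-K\le\Delta(\Hull_r)<\ell)\geq1-5\eps$.
\end{lemma}

\begin{proof}
We first use the cactus argument of~\cite{CuLGMi}. Suppose that the bridge of (F1) takes values below $-r$ at some $i_+\in[1,K]$ and at some $i_-\in[2\ell-K,2\ell-1]$. Geodesics from $\beta(i_\pm)$ to $\vd$ only visit labels below $-r$, so they stay at distance more than $r$ from $\rho$. By planarity, every path from $\rho$ to $\beta([i_+,i_-])$ meets one of them. Hence $\cG(r,K)$ holds. Each half of the bridge has a bounded density with respect to simple random walk, and so
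\[
\P_\ell^\bullet(\cG(r,K))\geq1-C(r+1)K^{-1/2}.
\]
The ratio in~\eqref{eq:exact} is at most $h(\ell-K)/h(\ell)\le1+2K/\ell$. The left side of~\eqref{eq:exact} divided by $1+2K/\ell$ is therefore a common minorant of the two laws, of mass at least $1-\eps$. This gives the coupling.

If $\Delta(\fh)\geq\ell$, the ratio is at most $h(2\ell)/h(\ell)\le3/4$. Summing~\eqref{eq:exact} over $\fh$, we obtain $\P^1(\cE(r,K),\,\Delta(\Hull_r)\geq\ell)\le4\eps$, and the last claim follows.
\end{proof}

\subsection{Convergence of finite maps}
Let $x>0$ and $\vartheta\in[0,\infty)$. Let $A$ be the hitting time of $-x$ by a Brownian motion with drift $-\vartheta$. We write $\bD_x^\vartheta$ for the Brownian disk of~\cite{BeMi} with perimeter $x$ and volume $A$. It carries its volume measure, its $x$-periodic boundary curve started from a uniform boundary point, and the point $\vd$ of minimal label.

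We let $\bD_x^\infty$ be the continuum random tree coded by $\sqrt3$ times a Brownian excursion of duration $x$. It carries its mass measure, its contour curve started from a uniform time, and its root $\vd$.

Let $\bD_{n,x}$ have law $\P^\bullet_{\lfloor xL_n\rfloor}$ for the weights $q^{(n)}$, rescaled in the same way as $\bM_n$.

\begin{prop}\label{prop:disk}
If~\eqref{eq:L} holds and $\vartheta_n\to\vartheta\in[0,\infty]$, then $\bD_{n,x}\to\bD_x^\vartheta$ in distribution, as compact spaces with a measure, a curve and a marked point.
\end{prop}

We use the theorems of Marzouk in the functional form in which they are proved in \cite[Sections 2 and 3]{Ma}. Consider uniform labeled forests with $\ell\to\infty$ trees and prescribed offspring numbers $(k_u)$, and put $\Sigma^2=\sum_uk_u(k_u-1)$. List the vertices in depth-first order and rescale time to $[0,1]$. Let $D(s,s')$ be the distance in the associated map between the vertices visited at times $s$ and $s'$. Then the following joint convergences hold in distribution, for the uniform topology.
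\begin{enumerate}
\item[(M1)] Suppose that $\ell/\Sigma\to\varrho\in(0,\infty)$ and $\max_uk_u/\Sigma\to0$. Multiply the \L ukasiewicz path by $\Sigma^{-1}$, and the label process and $D$ by $(3/(2\Sigma))^{1/2}$. They converge to the first-passage bridge, the label function and the pseudo-metric which define the Brownian disk of volume $1$ and perimeter $\varrho$.
\item[(M2)] Suppose that $\ell/\Sigma\to\infty$. The label process and $D$, multiplied by $(2\ell)^{-1/2}$, converge to a standard Brownian bridge and the pseudo-metric of the continuum random tree which it codes. (For $\Sigma=0$, this is the classical result on uniform plane trees.)
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:disk}]
We drop the index $n$. Put $N=L^2/\sigma^2$ if $\vartheta<\infty$, and $N=L/\delta$ otherwise, so that $v=N\mu(0)$. Condition~\eqref{eq:L} says that $N\mu((\eps L,\infty))\to0$ for all $\eps>0$. Let $(\xi_i)$ be i.i.d.\ with law $\mu$. The truncated variable $\xi'=\xi_1\mathbf 1_{\{\xi_1\le L\}}$ satisfies
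\[
\E[\xi'-1]=-\delta,\qquad\E[(\xi'-1)^2]=\sigma^2+\delta.
\]
For $\vartheta<\infty$, Lindeberg's theorem and the weak law of large numbers for triangular arrays give, as processes in $s$,
\[
\frac1L\sum_{i\le Ns}(\xi_i-1)\to B_s-\vartheta s,\qquad\frac1{L^2}\sum_{i\le Ns}\xi_i(\xi_i-1)\to s,\qquad\frac1L\max_{i\le Ns}\xi_i\to0,
\]
where $B$ is a Brownian motion. For $\vartheta=\infty$, the three limits are $-s$, $0$ and $0$. From $m\le1$ we get $\E[(\xi_1-1)_+]\le\mu(0)$. This implies $\sigma^2\le L\mu(0)$ and $\delta\le2\mu(0)$, so that $v\geq L/2\to\infty$. Consequently
\begin{equation}\label{eq:leaves}
v^{-1}\#\{i\le Ns:\xi_i=0\}\to s
\end{equation}
in probability, locally uniformly in $s$.

The forest of (F1) is coded by the $\xi_i$, up to the time when $\sum(\xi_i-1)$ hits $-\lfloor xL\rfloor$. For $\vartheta<\infty$, its size divided by $N$ and the ratio $\Sigma^2/L^2$ converge jointly to the same variable $A$. For $\vartheta=\infty$, they converge to $x$ and $0$. Given the number of vertices of each degree, the labeled forest is uniform. By Skorokhod's theorem we may apply (M1) or (M2) conditionally on these numbers. Since $a_n^{-1}=(3/(2L))^{1/2}$, Brownian scaling shows that $a_n^{-1}D$ converges to the pseudo-metric of $\bD_x^\vartheta$, jointly with the coding functions.

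The measures converge by~\eqref{eq:leaves}. The marked points converge because $\vd$ is adjacent to the vertices of minimal label. For the curves, note that the $j$th down-step of the bridge occurs at position $2j+o(L)$, uniformly in $j$, and that runs of up-steps have length $O(\log L)$ with high probability. The corresponding tree root is visited when the \L ukasiewicz path hits $-(j-1)$. If $j/L\to s$, then at every limit point of the rescaled hitting times, both the limiting path and its running infimum equal $-s$. All such times project to the boundary point with parameter $s$. Hence the curves converge uniformly, and a uniform re-rooting completes the proof.
\end{proof}

\subsection{Limits with non-negative skewness}
From now on, we write $\Delta_R^n=L_n^{-1}\Delta(\Hull_{\lfloor Ra_n\rfloor})$. By Lemma~\ref{lem:compare}, this sequence is tight under $\P^1$. For large $n$, the hull of radius $\lfloor Ra_n\rfloor$ determines the truncations $\mathfrak B_s$ for $s\le R/3$, and hence the value of each $F\in\cF_R$.

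\begin{proof}[Proof of (c)$\Rightarrow$(a) for $\theta\geq0$]
Suppose first that $\omega_n=1$. Apply Lemma~\ref{lem:compare} with $r=\lfloor Ra_n\rfloor$, $K=\lfloor2jL_n\rfloor$ and $\ell=\lfloor xL_n\rfloor$, where $x>4j$. In the resulting coupling,
\[
\limsup_{n\to\infty}\P\big(\dd(\bM_n,\bD_{n,x})>e^{-R/3}\big)\le CRj^{-1/2}+4j/x.
\]
Choose $R$, $j$ and $x$ large, in this order. Proposition~\ref{prop:disk} then shows that the laws of $\bM_n$ form a Cauchy sequence for the Prokhorov metric, and that their limit is also the limit of $\bD_x^\theta$ as $x\to\infty$. This limit depends only on $\theta$, and we call it $\bH_\theta$. Taking quadrangulations and using~\eqref{eq:BR}, we see that its underlying metric space is the $\BHP_\theta$, or the $\SCRT$ if $\theta=\infty$.

In general, the density~\eqref{eq:density} of the hull is $\exp(t_n\Delta_R^n)$. As $t_n\to0$, it tends to $1$ in $\P^1$-probability. So the total variation distance between the laws of the hull under $\P^{\omega_n}$ and $\P^1$ tends to $0$ for every $R$, and the limit is unchanged.
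\end{proof}

\subsection{Limits with negative skewness}
When $t_n$ has a positive limit, we need the joint limit of the map and $\Delta_R^n$. We obtain it by letting the perimeter vary in~\eqref{eq:exact}.

\begin{prop}\label{prop:joint}
Let $\vartheta\in(0,\infty)$. For every $R>0$ outside a countable set, there is a pair $(\bH_\vartheta,\Delta_R)$ with the following property. Whenever $\omega_n=1$, \eqref{eq:L} holds and $\vartheta_n\to\vartheta$, we have
\[
\E\big[F(\bM_n)g(\Delta_R^n)\big]\to\E\big[F(\bH_\vartheta)g(\Delta_R)\big]
\]
for all $F\in\cF_R$ and all bounded continuous $g:\R\to\R$.
\end{prop}

\begin{proof}
Let $j\geq1$ and $x>2j$ be integers. In a space with a marked point and an $x$-periodic curve, let $\chi_j$ be the smaller of the two numbers
\[
\min_{s\in[j,x-j]}d(\rho,\beta(s))\qquad\text{and}\qquad\sup_{\mathcal P}\,\min_{z\in\mathcal P}d(\rho,z),
\]
where $\mathcal P$ runs over the paths from $\beta(j)$ to $\vd$. A path in a length space can be followed closely by a path in any nearby length space. Therefore $\chi_j$ is continuous for the convergence of Proposition~\ref{prop:disk}. We exclude the countably many $R$ which are an atom of some $\chi_j(\bD_x^\vartheta)$.

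Put $r=\lfloor Ra_n\rfloor$ and $K=\lfloor2jL_n\rfloor$. Up to rounding the ends of the far arc, $\cG(r,K)$ is the event $\{\chi_j(\bD_{n,x})>R\}$. Let $I_j^n$ be the indicator of $\cE(r,K)$. The sequence $(\bM_n,\Delta_R^n,(I_j^n)_{j\geq1})$ is tight. Let $(\bH_\vartheta,\Delta_R,(I_j)_{j\geq1})$ be a subsequential limit. Then $\Delta_R\geq-2j$ on $\{I_j=1\}$, and $\P(I_j=1)\to1$ as $j\to\infty$ by Lemma~\ref{lem:compare}.

For $\ell=\lfloor xL_n\rfloor$, the ratio in~\eqref{eq:exact} equals $(x/(x+\Delta_R^n))^{1/2}+o(1)$, uniformly on $\cE(r,K)$. Letting $n\to\infty$, we obtain for $F\in\cF_R$
\begin{equation}\label{eq:transform}
\E\Big[F(\bH_\vartheta)\,I_j\,\sqrt{\frac x{x+\Delta_R}}\,\Big]=\E\big[F(\bD_x^\vartheta)\,;\,\chi_j>R\big].
\end{equation}

Fix $F$ and $j$. Consider the finite signed measure $\lambda(\cdot)=\E[F(\bH_\vartheta)I_j\,;\,\Delta_R+2j\in\cdot\,]$ on $[0,\infty)$, with Laplace transform $\widehat\lambda$. By~\eqref{eq:transform}, the numbers
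\[
\int\frac{\lambda(dy)}{\sqrt{i+y}}=\int_0^\infty e^{-iu}\,\frac{\widehat\lambda(u)}{\sqrt{\pi u}}\,du,\qquad i=x-2j=1,2,\dots,
\]
are determined by the laws of the disks $\bD_x^\vartheta$. After the substitution $z=e^{-u}$, they are the moments of a finite signed measure on $[0,1]$. They therefore determine $\widehat\lambda$, and hence $\lambda$. Letting $j\to\infty$, we conclude that $\E[F(\bH_\vartheta)g(\Delta_R)]$ depends neither on the subsequence nor on the sequence of weights. Any one subsequential limit can thus serve as $(\bH_\vartheta,\Delta_R)$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) for $\theta<0$, and of Theorem~\ref{thm:negative}(i)]
Put $\vartheta=2|\theta|$ and $t=3|\theta|$, and take $R$ as in Proposition~\ref{prop:joint}. We first claim that
\begin{equation}\label{eq:mass}
\E\big[e^{t\Delta_R}\big]=1.
\end{equation}
This statement concerns only the limit, so we may check it on quadrangulations with $L_n(1-2p_n)\to\theta$. Let $g_y:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,y]$ and to $0$ on $[y+1,\infty)$. By~\eqref{eq:density} and Proposition~\ref{prop:joint},
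\[
\E^{\omega_n}\big[g_y(\Delta_R^n)\big]=\E^1\big[e^{t_n\Delta_R^n}g_y(\Delta_R^n)\big]\to\E\big[e^{t\Delta_R}g_y(\Delta_R)\big].
\]
Lemma~\ref{lem:growth} applies with $\kappa\sim t/L_n$ and $r=\lfloor Ra_n\rfloor$. Since $\Delta\le Y/2$, it shows that $\E^{\omega_n}[(\Delta_R^n)_+]$ is bounded. So the left side tends to $1$ as $y\to\infty$, uniformly in large $n$, and~\eqref{eq:mass} follows.

Now take any sequence satisfying (c). Under $\P^1$, the densities $\exp(t_n\Delta_R^n)$ have mean one and converge in law to a variable of mean one. They are therefore uniformly integrable (this is Le Cam's contiguity argument). Proposition~\ref{prop:joint} gives
\begin{equation}\label{eq:limit}
\E^{\omega_n}[F(\bM_n)]\to\E\big[F(\bH_\vartheta)e^{t\Delta_R}\big],\qquad F\in\cF_R.
\end{equation}

It remains to prove tightness. Fix $\eps>0$. For a compact set $\mathcal K$ of spaces, the event $\{\dd_R(\bM_n,\mathcal K)=0\}$ depends only on the hull. By tightness under $\P^1$ and uniform integrability, we can choose $\mathcal K$ so that this event has $\P^{\omega_n}$-probability at least $1-\eps$ for all large $n$. On it, $\dd(\bM_n,\mathcal K)\le e^{-R/3}$. Since $\dd$ is complete and $R$ can be taken arbitrarily large, $(\bM_n)$ is tight under $\P^{\omega_n}$. By~\eqref{eq:limit}, it has a unique limit, which depends only on $\theta$. We call it $\bH_\theta$.
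\end{proof}

\section{Proofs of the structural properties and of the converse}\label{sec:structure}
In this section all spaces are considered without their measures.

\subsection{Geometry of the limit spaces}
\begin{lemma}\label{lem:surface}
The following hold almost surely. If $\theta<\infty$, then $\bH_\theta$ is a topological surface with boundary $\beta(\R)$. If $\theta=\infty$, then $\beta(\R)$ is the whole space. In all cases, $s\mapsto d(\rho,\beta(s))$ is not monotone on $[0,\infty)$.
\end{lemma}

\begin{proof}
The corresponding statements hold for $\bD_x^\vartheta$, and there monotonicity fails on every interval $[0,\eps]$. For $\vartheta=\infty$ this is clear. For $\vartheta<\infty$, Bettinelli~\cite{Be} proved that the Brownian disk is homeomorphic to a closed disk whose boundary is traced by $\beta$. Le Gall~\cite{LG} proved that in the free Brownian disk rooted at a uniform boundary point, $d(\rho,\beta(\cdot))$ is a multiple of a five-dimensional Bessel bridge. This applies to $\bD_x^\vartheta$ by absolute continuity, since only the density of the volume is changed.

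To transfer these properties, take a sequence satisfying (c), with $\vartheta=\lim\vartheta_n$. Fix $\eps>0$ and $R>0$, outside the exceptional set if $\theta<0$. By Lemma~\ref{lem:compare} and uniform integrability of the densities, there are $j$ and $y$ such that the event
\[
\cE(\lfloor Ra_n\rfloor,\lfloor2jL_n\rfloor)\cap\{\Delta_R^n\le y\}
\]
has $\P^{\omega_n}$-probability at least $1-\eps$ for large $n$. Put $x=2j+1$. By~\eqref{eq:density} and~\eqref{eq:exact}, on this event the hull of $M_n$ can be realized as the hull of a finite map satisfying $\cG$, whose law has a density with respect to that of $\bD_{n,x}$ bounded uniformly in $n$.

Pass to a joint subsequential limit. With probability at least $1-\eps$, the open ball of radius $R/3$ in $\bH_\theta$ is isometric to that of a space whose law is absolutely continuous with respect to that of $\bD_x^\vartheta$. The isometry matches the visits of the two curves to these balls during $[-j,j]$, and there are no other visits (modulo $x$ in the compact space). Letting $\eps\to0$ and $R\to\infty$ proves the lemma.
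\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(ii) and (iii)]
Part (ii) is contained in Lemma~\ref{lem:surface}. For (iii), note that $\Gamma_R$ is lower semicontinuous. In $\bM_n$, it is at most $(U(\Hull_{\lfloor Ra_n\rfloor})+1)/(2L_n)$. Lemma~\ref{lem:growth} with $\kappa\sim3|\theta|/L_n$ and Fatou's lemma give $\E[\Gamma_R]\le CR/\sqrt{|\theta|}$ for $\theta<0$.

Let $\lambda\cdot\bX$ be the space $\bX$ with distances multiplied by $\lambda$ and boundary lengths by $\lambda^2$. We have shown that the rescaled $\UIHPQ_{p_n}$ converges to $\bH_\theta$ whenever $L_n(1-2p_n)\to\theta$. Replacing $a_n$ by $a_n/\lambda$, and using a diagonal argument, we deduce that
\begin{equation}\label{eq:scaling}
\lambda\cdot\bH_\theta=_d\bH_{\theta/\lambda^2},\qquad\text{and the law of $\bH_\theta$ is continuous in }\theta\in(-\infty,\infty].
\end{equation}
For $\theta\geq0$, the variable $R^{-2}\Gamma_R(\bH_\theta)$ thus has the law of $\Gamma_1(\bH_{\theta R^2})$, and $\bH_{\theta R^2}$ tends to $\bH_0$ or $\bH_\infty$ as $R\to\infty$. Since $\Gamma_1>0$, Fatou's lemma gives the last claim.
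\end{proof}

\begin{lemma}\label{lem:distinct}
The laws of the spaces $\bH_\theta$, $\theta\in(-\infty,\infty]$, are pairwise distinct.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:negative}(iii) separates negative from non-negative parameters. Also, $\bH_0$ is a surface while $\bH_\infty$ is a tree. Suppose that two other distinct parameters give the same law. By~\eqref{eq:scaling}, this law is invariant under a non-trivial dilation. If the parameters are negative, iterating the dilation shows that it is the law of $\bH_0$. If they are non-negative, one of them lies in $(0,\infty)$, and iteration shows that it is the law of both $\bH_0$ and $\bH_\infty$. Both conclusions have been excluded.
\end{proof}

\subsection{Necessity of the conditions}
Since (a) clearly implies (b), it remains to prove that (b) implies (c). As in the finite setting of~\cite{Ma}, large faces are excluded by the topology of the limit. We then compare the rates of large faces and large gluings in the peeling exploration.

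\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Assume (b). We mostly drop the index $n$.

\medskip\noindent\emph{Step 1: large gluings occur.}
Write $f(s)=d(\rho,\beta(s))$. By Lemma~\ref{lem:surface}, there are $0<s_1<s_2<s_3$ and $R>0$ such that the open event
\[
f(s_3)<R<\min_{[s_1,s_2]}f
\]
has positive probability in $\bH_\theta$. For large $n$, it has probability at least some $c>0$ in $\bM_n$. Explore $\Hull_{\lfloor Ra_n\rfloor}$ by layers, and let $\tau$ be the number of steps.

On this event, the boundary edges between positions $2s_1L$ and $2s_2L$ are covered by time $\tau$, but none has an endpoint within distance $Ra_n$ of $\rho$. By (P), they are all covered in a single step, which is a gluing to the right. Its increment is at most $-\eta L$, where $\eta=(s_2-s_1)/2$.

\medskip\noindent\emph{Step 2: $(t_n)$ is bounded.}
Let $e_1$ and $e_2$ be the first and the last of these edges, and put $i=\lfloor\eta L\rfloor$. Consider a step made before $e_1$ is covered. There is $k_0\geq1$, determined by the past, such that a gluing to the right with increment $-k$ covers $e_1$ exactly when $k\geq k_0$. It covers $e_2$ only if $k\geq k_0+i$. By the monotonicity in~\eqref{eq:W},
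\[
\nu_\omega\big((-\infty,-k_0-i]\big)\le\omega^{-i}\,\nu_\omega\big((-\infty,-k_0]\big).
\]
Summing over the steps, we see that $e_1$ and $e_2$ are covered simultaneously with probability at most $\omega^{-i}$. Hence $\omega^{-i}\geq c$, and $(t_n)$ is bounded.

\medskip\noindent\emph{Step 3: large faces do not occur.}
Fix $\eps>0$, and call a face large if its degree exceeds $2\eps L$. We claim that the probability that one of the first $\tau$ steps attaches a large face tends to $0$. Suppose instead that it stays bounded below along a subsequence.

Stop at the first such step, and put $K=\lfloor\eps L\rfloor$. The new edges of the face form an arc $J$ of the hole, of length more than $2K$. Root the unexplored map $M'$ at the vertex $u$ lying $K$ steps from the left end of $J$. By Lemma~\ref{lem:exist}, $M'$ has conditional law $\P^\omega$. By (b) applied to $M'$, the distance from $u$ to the left end of $J$ is $O(a_n)$ in probability. The same is then true of $d(\rho,u)$.

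For $\zeta>0$ small enough, \eqref{eq:density} and Lemma~\ref{lem:compare} give
\[
\P^\omega\big(\cE(\lfloor\zeta a_n\rfloor,K)\big)\geq\omega^{-K}\,\P^1\big(\cE(\lfloor\zeta a_n\rfloor,K)\big)\geq\tfrac12e^{-\eps t_n},
\]
which is bounded below by Step 2. Suppose that $M'$ satisfies this event. Then the ball of radius $\lfloor\zeta a_n\rfloor$ around $u$ in $M'$ touches the patch only at inner vertices of $J$, and the only edges of the patch at these vertices are those of $J$. It follows that $u$ is at distance at least $\zeta a_n$ from the boundary of $M_n$, and that the balls of radius $\zeta a_n/3$ around $u$ in $M_n$ and in $M'$ are isometric.

Condition on these events, whose probability is bounded below, and take a joint subsequential limit. We obtain two spaces $\bH$ and $\bH'$, each with a law absolutely continuous with respect to that of $\bH_\theta$. We also obtain a point $u\in\bH\setminus\beta(\R)$, and an isometry from a neighborhood of $u$ onto a neighborhood of the root of $\bH'$ which maps $u$ to that root. This contradicts Lemma~\ref{lem:surface}. Indeed, for $\theta=\infty$ there is no point off the curve. For $\theta<\infty$, the point $u$ is an interior point of a surface, whereas the root of $\bH'$ is a boundary point.

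\medskip\noindent\emph{Step 4: condition~\eqref{eq:L}.}
Put
\[
\lambda^+(\eps)=\sum_{k>\eps L}\nu_\omega(k-1),\qquad\lambda^-=\nu_\omega\big((-\infty,-\eta L]\big).
\]
Let $T$ be the first step which attaches a large face or has increment at most $-\eta L$, with $T=\tau$ if there is no such step up to $\tau$. The event $\{T\geq i\}$ is determined before step $i$. So step $T$ is of the first kind with probability $\lambda^+(\eps)\E[T]$, and of the second kind with probability $\lambda^-\E[T]$. By Steps 1 and 3, the former probability tends to $0$ and the latter is at least $c-o(1)$. Hence $\lambda^+(\eps)=o(\lambda^-)$.

The bracket in~\eqref{eq:W} is at most $\delta+\sigma^2/\ell$. Summing over $\ell\geq\eta L-1$ gives $\lambda^-=O(L^{-3/2}\psi)$, and so
\begin{equation}\label{eq:rate}
\lambda^+(\eps)=o\big(L^{-3/2}\psi\big)\qquad\text{for every }\eps>0.
\end{equation}
Since $\mu(k)=2h(k)\nu(k-1)\le2k^{-1/2}\nu_\omega(k-1)$, this implies~\eqref{eq:L}.

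\medskip\noindent\emph{Step 5: the parameters.}
Take a subsequence along which $(\vartheta_n,t_n)\to(\vartheta,t)\in[0,\infty]\times[0,\infty)$. If $t=0$, then $\bM_n\to\bH_\vartheta$ along it, by Section~\ref{sec:limits}. Lemma~\ref{lem:distinct} gives $\theta=\vartheta$.

If $t>0$, we multiply~\eqref{eq:omega} by $L$. For $k\le\eps L$,
\[
\tfrac23(k-1)t_n\le L\,\E\big[\omega^{J_k}-1\big]\le\tfrac23(k-1)t_ne^{\eps t_n}.
\]
By~\eqref{eq:L}, the indices $\eps L<k\le L$ contribute $o(\psi)$, both to $\sigma^2$ and to $L$ times the first sum in~\eqref{eq:omega}. The latter is therefore $\frac23t\sigma^2+o(\psi)$. By the definition of $G$ and~\eqref{eq:rate}, $L$ times the second sum equals
\[
L\sum_{k>L}\nu_\omega(k-1)\sum_{i<k}h(i)\omega^{-i}\le L\,\lambda^+(1)\,(1-1/\omega)^{-1/2}=o(\psi).
\]
Thus $L\delta=\frac23t\sigma^2+o(\sigma^2+L\delta)$, which means that $\vartheta=\frac23t$. By Section~\ref{sec:limits}, $\bM_n\to\bH_{-t/3}$ along the subsequence, and Lemma~\ref{lem:distinct} gives $\theta=-t/3$.

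Every limit point of $(\vartheta_n,t_n)$ is therefore the one prescribed in (c). This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
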